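\documentclass{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Cend}{Cend}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ker}{Ker}
\newcommand\oo[1]{\mathbin{\circ_{#1}}}
\newcommand\Zset{\mathbb Z}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Envelopes and bounded locality]{Associative envelopes of Lie conformal superalgebras with bounded locality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every quadratic Lie conformal superalgebra, of arbitrary rank,
embeds into an associative conformal superalgebra with locality $3$ on the
generators. The number $3$ cannot be lowered. More generally, a torsion-free
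Lie conformal superalgebra embeds into an associative one whenever its
locality function is bounded on a set of module generators. This growth
condition is exact: for every function tending to infinity, however slowly,
we construct a three-generated torsion-free Lie conformal algebra whose
locality is dominated by this function and which has no injective associative
envelope.
\end{abstract}

\maketitle

\section{Introduction}

A Lie conformal superalgebra \cite{Kac} records the commutation relations of a
family of mutually local fields. Every associative conformal superalgebra
becomes a Lie one under the conformal commutator, and subalgebras of such
commutator algebras are called \emph{special}. Roitman \cite{Ro1} discovered
that there are non-special Lie conformal algebras, so the
Poincar\'e--Birkhoff--Witt embedding has no unconditional conformal analogue.
This leads to the problem of finding the restrictions on locality that force
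speciality.

An embedding theorem was obtained in \cite{Ro2} under the assumption that the
total degree of all iterated $\lambda$-brackets of generators is bounded
independently of their length. This assumption fails already for the Virasoro
conformal algebra. For algebras of finite rank, faithful finite
representations were constructed in the torsion-free solvable case \cite{Ko1}
and in the presence of a Levi decomposition \cite{Ko2}.

The basic class to be tested is that of \emph{quadratic} Lie conformal
superalgebras, whose structure polynomials have degree at most one. They
correspond to Gelfand--Dorfman superalgebras \cite{GD,Xu}, which originate in
the theory of Hamiltonian operators. The class contains current algebras, the
Virasoro algebra, and many algebras of infinite rank. Its embedding problem was
studied in \cite{Ko3,KKP} by means of differential Poisson envelopes of
Gelfand--Dorfman superalgebras. However, some Gelfand--Dorfman algebras do not
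embed into differential Poisson algebras \cite{KSO}. To our knowledge, it has
remained open whether all quadratic Lie conformal superalgebras are special.

In this paper, we answer this question affirmatively and find the optimal
locality bound, which equals $3$ (Theorem~\ref{thm-quad}). We also prove that a
torsion-free Lie conformal superalgebra of any rank, with locality at most
$N\ge1$ on a set of module generators, has an injective envelope of locality at
most $3N-1$ on this set (Corollary~\ref{cor-uniform}). In fact, it suffices that
each algebra generator have its own bound (Theorem~\ref{thm-main}). Finally, we
show that the constant $N$ cannot be replaced with any function of the length
that tends to infinity (Theorem~\ref{thm-slow}).

The embedding is constructed in two steps. First, we read the Jacobi identity
as a functional equation in two variables and deduce that the adjoint
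operators are local with respect to composition. Eliminating the terms of such
an equation by directional derivatives is a classical device, familiar from the
study of abelian relations of webs. Second, we separate the center by the
translation derivation. This is modelled on the standard construction of a
faithful representation of a Lie algebra from a nonsingular derivation.

\section{Main definitions}

Let $\Bbbk$ be a field of characteristic zero, and put $H=\Bbbk[D]$. All
$H$-modules are $\Zset_2$-graded, $D$ is even, and generating sets consist of
homogeneous elements. For homogeneous $a,b$ we write
$\varepsilon(a,b)=(-1)^{p(a)p(b)}$, where $p$ is the parity.

\begin{defn}[\cite{Kac}]
A \emph{conformal superalgebra} is an $H$-module $C$ with an even bilinear map
\[
C\times C\to C[\lambda],\qquad
(a,b)\mapsto a_\lambda b=\sum_{n\ge0}\frac{\lambda^n}{n!}\,a\oo{n}b,
\]
such that
\begin{equation}\label{sesq}
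(Da)_\lambda b=-\lambda\,a_\lambda b,\qquad
a_\lambda(Db)=(D+\lambda)\,a_\lambda b .
\end{equation}
Its \emph{locality function} $N_C(a,b)$ is the least $N\ge0$ such that
$a\oo{n}b=0$ for all $n\ge N$.
\end{defn}

We use the notation
$b_{-D-\lambda}a=\sum_n\frac{1}{n!}(-D-\lambda)^n(b\oo{n}a)$.
A conformal superalgebra is \emph{associative} if
\begin{equation}\label{assoc}
a_\lambda(b_\mu c)=(a_\lambda b)_{\lambda+\mu}c .
\end{equation}
It is a \emph{Lie} conformal superalgebra if its product, written
$[a_\lambda b]$, satisfies
\begin{gather}
[a_\lambda b]=-\varepsilon(a,b)[b_{-D-\lambda}a],\label{skew}\\
[a_\lambda[b_\mu c]]-\varepsilon(a,b)[b_\mu[a_\lambda c]]
=[[a_\lambda b]_{\lambda+\mu}c].\label{jacobi}
\end{gather}
If $A$ is associative, then the bracket
\begin{equation}\label{comm}
[a_\lambda b]=a_\lambda b-\varepsilon(a,b)\,b_{-D-\lambda}a
\end{equation}
defines a Lie conformal superalgebra $A^{(-)}$.

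\begin{defn}
An \emph{associative envelope} of a Lie conformal superalgebra $L$ is a
homomorphism $\varphi:L\to A^{(-)}$, where $A$ is associative and is generated
by $\varphi(L)$. It has \emph{locality at most $N$ on} $X\subseteq L$ if
$N_A(\varphi(a),\varphi(b))\le N$ for all $a,b\in X$. We call $L$
\emph{special} if it has an injective associative envelope.
\end{defn}

If $X$ generates $L$, then all envelopes of locality at most $N$ on $X$ factor
through a universal one, denoted $U_N(L,X)$ \cite{Ro1}. Thus $L\to U_N(L,X)$ is
injective as soon as one of these envelopes is injective.

For an $H$-module $V$, let $\Cend V$ be the space of linear maps
$f:V\to V[\lambda]$, $x\mapsto f_\lambda x$, such that
$f_\lambda(Dx)=(D+\lambda)f_\lambda x$. Define $Df$ and $f\oo{n}g$ by
\begin{equation}\label{cend}
(Df)_\lambda=-\lambda f_\lambda,\qquad
f_\lambda(g_{\nu-\lambda}x)=\sum_{n\ge0}\frac{\lambda^n}{n!}(f\oo{n}g)_\nu x .
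\end{equation}
These operations satisfy \eqref{sesq} and \eqref{assoc} as identities of formal
power series. When $V$ is not finitely generated, infinitely many of the
products $f\oo{n}g$ may be nonzero, so $\Cend V$ need not be a conformal
superalgebra. We call an ordered pair $(f,g)$ \emph{local of order $N$} if
$f\oo{n}g=0$ for all $n\ge N$. By \eqref{cend}, this is equivalent to
\begin{equation}\label{local}
(\partial_\lambda-\partial_\mu)^N f_\lambda(g_\mu x)=0
\quad\text{for all }x\in V.
\end{equation}

A \emph{representation} of $L$ on $V$ is an even $H$-linear map
$\rho:L\to\Cend V$ such that
\begin{equation}\label{rep}
\rho(a)_\lambda\rho(b)_\mu-\varepsilon(a,b)\rho(b)_\mu\rho(a)_\lambda
=\rho([a_\lambda b])_{\lambda+\mu}.
\end{equation}
If $\rho(a)$ and $\rho(b)$ are local in both orders, then \eqref{rep} says that
$\rho([a_\lambda b])$ is their commutator \eqref{comm}. By \eqref{jacobi}, the
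formula $(\ad a)_\lambda x=[a_\lambda x]$ defines a representation of $L$ on
itself.

\section{Locality in representations}

We need the associative form of Dong's lemma (cf.\ \cite{Kac}). Its proof is
included for completeness.

\begin{lem}\label{lem-dong}
Let $S\subseteq\Cend V$ consist of homogeneous elements, and suppose that all
pairs in $S\times S$ are local. Then $S$ generates an associative conformal
superalgebra.
\end{lem}

\begin{proof}
By \eqref{sesq} and \eqref{assoc}, the subalgebra generated by $S$ is spanned
over $H$ by right-normed monomials in $S$. We have to show that two such
monomials $u$ and $v$ form a local pair. Let $f_1,\dots,f_k$ be the letters of
$u$, let $f_{k+1},\dots,f_m$ be those of $v$, and let $(f_i,f_{i+1})$ be local
of order $N_i$. For $x\in V$, put
\[
\Phi=(f_1)_{\lambda_1}\cdots(f_m)_{\lambda_m}x,\qquad
\sigma_i=\lambda_1+\dots+\lambda_i .
\]
In the coordinates $\sigma_1,\dots,\sigma_m$ we have
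$\partial_{\sigma_i}=\partial_{\lambda_i}-\partial_{\lambda_{i+1}}$ for $i<m$.
By \eqref{local}, the total degree of $\Phi$ in $\sigma_1,\dots,\sigma_{m-1}$ is
at most $N_1+\dots+N_{m-1}$.

The variables $\sigma_k$ and $\lambda_j$, $j\ne k,m$, are obtained from
$\sigma_1,\dots,\sigma_{m-1}$ by an invertible linear substitution. Up to a
scalar, $u_{\sigma_k}(v_{\sigma_m-\sigma_k}x)$ is a coefficient of $\Phi$ with
respect to these $\lambda_j$. Its degree in $\sigma_k$ is therefore bounded
independently of $x$.
\end{proof}

A bound on locality does not restrict the powers of $D$ in a multiplication
table. For example, take the free $H$-module with even basis $a,b_n,c_n$,
$n\ge0$, put $[a_\lambda b_n]=D^nc_n$, and let all brackets not determined by
\eqref{skew} vanish. This Lie conformal algebra has locality at most $1$ on its
basis. By \eqref{sesq}, powers of $D$ produce powers of $\lambda$ when operators
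are composed. The next statement shows that the resulting degrees are
nevertheless bounded.

\begin{prop}\label{prop-local}
Let $\rho$ be a representation of $L$ on $V$, and let $B$ generate $V$ over $H$.
Suppose that $a,b\in L$ are homogeneous and that, for some integers $p,q\ge0$,
\[
\deg_\lambda\rho(a)_\lambda x<p,\qquad
\deg_\mu\rho(b)_\mu x<q\qquad\text{for all }x\in B .
\]
Put $r=N_L(a,b)$. Then $\rho(a)\oo{n}\rho(b)=0$ for all nonnegative
$n\ge p+q+r-1$.
\end{prop}

\begin{proof}
Fix $x\in B$ and consider the following elements of $V[\lambda,\mu]$:
\[
F=\rho(a)_\lambda\rho(b)_\mu x,\qquad
G=\rho(b)_\mu\rho(a)_\lambda x,\qquad
K=\rho([a_\lambda b])_{\lambda+\mu}x .
\]
Write $\delta=\partial_\lambda-\partial_\mu$. By assumption,
$\partial_\mu^qF=0$ and $\partial_\lambda^pG=0$. The polynomial $K$ has the form
$\sum_{n<r}\lambda^nK_n(\lambda+\mu)$, so $\delta^rK=0$. Since
$F=\varepsilon(a,b)G+K$, we obtain
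\begin{equation}\label{two-eq}
\partial_\mu^qF=0,\qquad \partial_\lambda^p\delta^rF=0 .
\end{equation}

Every homogeneous component of $F$ in $\lambda,\mu$ also satisfies
\eqref{two-eq}. Let $F_d\ne0$ be the component of degree $d$, and let
$\lambda^{d-j}\mu^jv$, $0\ne v\in V$, be its term with the largest $j$. The
first equation gives $j\le q-1$. If $d-j\ge p+r$, then the coefficient of
$\lambda^{d-j-p-r}\mu^j$ in $\partial_\lambda^p\delta^rF_d$ equals
\[
\frac{(d-j)!}{(d-j-p-r)!}\,v\ne0,
\]
because all summands of $\delta^r$ other than $\partial_\lambda^r$ lower the
degree in $\mu$. This contradicts the second equation. Hence $d\le p+q+r-2$,
and $\delta^nF=0$ for $n\ge p+q+r-1$.

Replacing $x$ with $D^sx$ multiplies $F$ by $(D+\lambda+\mu)^s$, and this
operator commutes with $\delta$. Thus \eqref{local} holds on the whole of $V$.
\end{proof}

\section{Associative envelopes of superalgebras with bounded locality}

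The adjoint representation vanishes on the center of $L$. We correct this by
adding a second component.

\begin{prop}\label{prop-env}
Let $X$ generate a Lie conformal superalgebra $L$. Suppose that for all
$a,b\in X$ the pair $(\ad a,\ad b)$ is local of order $n(a,b)$. Then there is an
associative envelope $\varphi:L\to A^{(-)}$ such that $\Ker\varphi=\Ker D$ and
\[
N_A(\varphi(a),\varphi(b))\le\max\{n(a,b),\,N_L(a,b)+1\},\qquad a,b\in X .
\]
\end{prop}

\begin{proof}
By Lemma~\ref{lem-dong}, the set $\ad X$ generates an associative conformal
superalgebra $R\subseteq\Cend L$. By \eqref{rep}, the elements $a$ with
$\ad a\in R$ form a subalgebra of $L$. Hence $\ad L\subseteq R$, and
$\ad:L\to R^{(-)}$ is a homomorphism.

Define a product on the $H$-module $E=R\oplus L$ by
\[
(f,x)_\lambda(g,y)=(f_\lambda g,\ f_\lambda y).
\]
Here the first component is the product in $R$, and the second is the value of
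the operator $f$ on $y$. Both are polynomials in $\lambda$, and \eqref{sesq}
holds. By \eqref{cend}, we have
$f_\lambda(g_\mu z)=(f_\lambda g)_{\lambda+\mu}z$ for $z\in L$. Together with
the associativity of $R$, this shows that $E$ is associative.

Consider the even $H$-linear map
\[
\varphi:L\to E,\qquad \varphi(a)=(\ad a,\ Da).
\]
The second component of $\varphi(a)_\lambda\varphi(b)$ is
\begin{equation}\label{second}
[a_\lambda Db]=(D+\lambda)[a_\lambda b].
\end{equation}
The second component of $\varphi(b)_\mu\varphi(a)$ is $(D+\mu)[b_\mu a]$.
Substituting $\mu=-D-\lambda$ and using \eqref{skew}, we turn it into
\[
-\lambda[b_{-D-\lambda}a]=\varepsilon(a,b)\,\lambda[a_\lambda b].
\]
Consequently,
\[
[\varphi(a)_\lambda\varphi(b)]
=\bigl(\ad[a_\lambda b],\ (D+\lambda)[a_\lambda b]-\lambda[a_\lambda b]\bigr)
=\varphi([a_\lambda b]).
\]

Let $A$ be the subalgebra of $E$ generated by $\varphi(L)$. The locality bound
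follows from \eqref{second}. Clearly $\Ker\varphi\subseteq\Ker D$. Conversely,
$Da=0$ implies $\lambda[a_\lambda x]=0$ for all $x$, so $\ad a=0$ and
$\varphi(a)=0$.
\end{proof}

\begin{thm}\label{thm-main}
Let $L$ be a Lie conformal superalgebra on which $D$ is injective. Let $X$
generate $L$ as a conformal superalgebra, and let $B$ generate $L$ as an
$H$-module. Suppose that
\[
m(a)=\sup_{x\in B}N_L(a,x)<\infty\qquad\text{for every }a\in X .
\]
Then $L$ is special. More precisely, it has an injective envelope
$\varphi:L\to A^{(-)}$ such that, for $a,b\in X$,
\[
N_A(\varphi(a),\varphi(b))\le N_L(a,b)+\max\{m(a)+m(b)-1,\,1\}.
\]
\end{thm}

\begin{proof}
Apply Proposition~\ref{prop-local} to the adjoint representation with $p=m(a)$
and $q=m(b)$, and then apply Proposition~\ref{prop-env}.
\end{proof}

Taking $X=B$, we obtain the following statement.

\begin{cor}\label{cor-uniform}
Let $L$ be a torsion-free Lie conformal superalgebra generated over $H$ by a set
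$B$ of arbitrary cardinality. If $N\ge1$ and $N_L(a,b)\le N$ for all
$a,b\in B$, then the canonical map $L\to U_{3N-1}(L,B)$ is injective.
\end{cor}

If $D$ is not injective, the same argument embeds $L/\Ker D$. It does not decide
whether the central elements of $\Ker D$ survive in some other envelope.

\section{Quadratic Lie conformal superalgebras}

\begin{defn}[\cite{GD,Xu}]
A Lie conformal superalgebra $L=H\otimes V$, where $V$ is a vector superspace,
is \emph{quadratic} if
\begin{equation}\label{quad}
[a_\lambda b]=\alpha(a,b)+D\beta(a,b)+\lambda\gamma(a,b),\qquad a,b\in V,
\end{equation}
for some bilinear maps $\alpha,\beta,\gamma:V\times V\to V$.
\end{defn}

Corollary~\ref{cor-uniform} already shows that all such superalgebras are
special, with locality $5$. The form of \eqref{quad} gives a better bound.

\begin{thm}\label{thm-quad}
Let $L=H\otimes V$ be a quadratic Lie conformal superalgebra, and let $B$ be a
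homogeneous basis of $V$.
\begin{itemize}
\item[(1)] The canonical map $L\to U_3(L,B)$ is injective.
\item[(2)] The map $L\to U_2(L,B)$ need not be injective, even if $V$ is purely
even and two-dimensional.
\end{itemize}
\end{thm}

\begin{proof}
(1) For $a,b,x\in B$, we have
\[
[a_\lambda[b_\mu x]]
=[a_\lambda\alpha(b,x)]+(D+\lambda)[a_\lambda\beta(b,x)]
+\mu[a_\lambda\gamma(b,x)] .
\]
This polynomial has total degree at most $2$ in $\lambda,\mu$, so it is
annihilated by $(\partial_\lambda-\partial_\mu)^3$. As at the end of the proof
of Proposition~\ref{prop-local}, the same operator annihilates
$[a_\lambda[b_\mu x]]$ for every $x\in L$. Thus $(\ad a,\ad b)$ is local of
order $3$. Since $N_L(a,b)\le2$ and $\Ker D=0$, Proposition~\ref{prop-env}
provides an injective envelope of locality at most $3$ on $B$.

(2) Let $L=Hv\oplus Hw$ be the semidirect sum of the Virasoro conformal algebra
and its module of weight $3$:
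\[
[v_\lambda v]=(D+2\lambda)v,\qquad
[v_\lambda w]=(D+3\lambda)w,\qquad
[w_\lambda w]=0 .
\]
Consider an envelope of locality at most $2$ on $\{v,w\}$. Denote the images of
$v,w$ by the same letters, and write $*$ for $\oo{1}$. Comparing the
coefficients of $\lambda$ in \eqref{comm}, we get
\begin{equation}\label{peirce}
v*v=v,\qquad v*w+w*v=3w .
\end{equation}
Identity \eqref{assoc} gives $(a*b)*c=a*(b*c)-a\oo{0}(b\oo{2}c)$. Hence $*$ is
associative on every triple taken from $\{v,w\}$. Multiplying the second
relation in \eqref{peirce} by $v$ on the left, and then on the right, we find
\[
v*w*v=2\,v*w,\qquad v*w*v=2\,w*v .
\]
Therefore $v*w=w*v=\frac32w$. Now $v*(v*w)=(v*v)*w$ reads
$\frac94w=\frac32w$, so the image of $w$ is zero.
\end{proof}

\section{On algebras with slowly growing locality}

We now show that boundedness in Corollary~\ref{cor-uniform} cannot be replaced
with slow growth. The obstruction is the following identity.

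\begin{lem}\label{lem-three}
Let $A$ be an associative conformal algebra, and let $a,x\in A$ with
$N_A(a,a)\le N$. Then, in $A^{(-)}$,
\[
\prod_{1\le i<j\le3}(\partial_{\lambda_i}-\partial_{\lambda_j})^N\;
[a_{\lambda_1}[a_{\lambda_2}[a_{\lambda_3}x]]]=0 .
\]
\end{lem}

\begin{proof}
Put $\ell_\lambda x=a_\lambda x$ and $r_\lambda x=x_{-D-\lambda}a$. From
\eqref{sesq} and \eqref{assoc} we obtain
\[
\ell_\lambda r_\mu=r_\mu\ell_\lambda,\qquad
\ell_\lambda\ell_\mu x=(a_\lambda a)_{\lambda+\mu}x,\qquad
r_\lambda r_\mu x=x_{-D-\lambda-\mu}(a_\mu a).
\]
In particular, $(\partial_\lambda-\partial_\mu)^N$ annihilates
$\ell_\lambda\ell_\mu$ and $r_\lambda r_\mu$. Expand
\[
(\ell_{\lambda_1}-r_{\lambda_1})(\ell_{\lambda_2}-r_{\lambda_2})
(\ell_{\lambda_3}-r_{\lambda_3})
\]
and move all factors $\ell$ to the left of the factors $r$. Each of the eight
summands then contains two adjacent factors of the same kind. If their variables
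are $\lambda_i$ and $\lambda_j$, this summand is annihilated by
$(\partial_{\lambda_i}-\partial_{\lambda_j})^N$.
\end{proof}

A conformal algebra with a given set of generators is \emph{graded by length} if
it has a grading in which the generators have degree $1$, the operator $D$
preserves degrees, and degrees add under all products. We write $|x|$ for the
degree of $x$.

\begin{thm}\label{thm-slow}
Let $g$ be a function from the nonnegative integers to the positive integers
such that $g(n)\to\infty$. There exists a non-special, solvable,
three-generated Lie conformal algebra $L$, graded by length, which is a free
$H$-module with a homogeneous basis $B$ satisfying
\[
N_L(x,x')\le g(|x|+|x'|),\qquad x,x'\in B .
\]
\end{thm}

\begin{proof}
Put $h(0)=1$ and $h(n+1)=\min\{h(n)+1,\ \min_{m>n}g(m)\}$. The function $h$ is
nondecreasing and unbounded, $1\le h\le g$, and $h(n+1)\le h(n)+1$.

Let $\mathfrak g$ be the Lie algebra with basis $b,a_0,a_1,\dots$ and relations
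\[
[b,a_i]=a_{i+1},\qquad [a_i,a_j]=0 .
\]
In $\mathfrak g[t]$, let $\mathfrak p$ be the span of the elements $bt^n$ with
$n\ge1$ and $a_it^n$ with $n\ge h(i)$. It is a subalgebra because
$h(i+1)\le h(i)+1$. Consider the module
\[
M=U(\mathfrak g[t])\otimes_{U(\mathfrak p)}\Bbbk y
\]
induced from the trivial $\mathfrak p$-module. By the
Poincar\'e--Birkhoff--Witt theorem, it has a basis of monomials
\begin{equation}\label{monom}
w=(a_{i_1}t^{n_1})\cdots(a_{i_s}t^{n_s})\,b^ly,\qquad n_j<h(i_j),
\end{equation}
where the order of the first $s$ factors is immaterial. Set $|y|=|bt^n|=1$ and
$|a_it^n|=i+1$. This makes $M$ a graded module.

We claim that
\begin{equation}\label{vanish}
(ut^n)w=0\qquad\text{for }u\in\{b,a_0,a_1,\dots\},\quad n\ge h(|u|+|w|).
\end{equation}
Indeed,
\[
(a_it^n)b^ly=\sum_{j=0}^l(-1)^j\binom lj b^{l-j}(a_{i+j}t^n)y
\]
vanishes for $n\ge h(i+l)$. This proves \eqref{vanish} for $u=a_i$. For
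$n\ge1$, the element $bt^n$ annihilates $b^ly$. Hence it acts on \eqref{monom}
by replacing, in turn, each factor $a_{i_j}t^{n_j}$ with $a_{i_j+1}t^{n_j+n}$.
Since $i_j+1+l\le|w|$, all these terms vanish for $n\ge h(|w|)$. The claim
follows.

Put $L=H\otimes(\mathfrak g\oplus M)$ and define
\[
[u_\lambda u']=[u,u'],\qquad
[u_\lambda w]=\sum_{n\ge0}\frac{\lambda^n}{n!}(ut^n)w,\qquad
[w_\lambda w']=0
\]
for $u,u'\in\mathfrak g$ and $w,w'\in M$. The remaining brackets are determined
by \eqref{sesq} and \eqref{skew}. The sum is finite by \eqref{vanish}. The
relation $[ut^n,u't^m]=[u,u']t^{n+m}$ shows that the second formula defines a
representation of the current algebra $H\otimes\mathfrak g$ on $H\otimes M$.
Thus $L$ is the corresponding semidirect sum. It is solvable, it is generated by
$a_0,b,y$, and it is graded by length. Let $B$ consist of $b$, the $a_i$, and
the monomials \eqref{monom}. The required locality bound follows from
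\eqref{vanish} and \eqref{skew}.

Next we show that a nonzero polynomial $Q$ in the commuting elements $a_0t^n$,
$n\ge0$, acts nontrivially on $M$. Suppose that $QM=0$. The annihilator of $M$
is a two-sided ideal, so $((\ad b)^jQ)y=0$ for all $j\ge0$. Let $P$ be the
polynomial algebra in the variables $a_it^n$ with $n<h(i)$. By \eqref{monom},
the map $P\to M$, $f\mapsto fy$, is injective. Since $\exp(s\ad b)$ is an
algebra homomorphism, we conclude that $Q$ vanishes under the substitution
\[
a_0t^n\ \longmapsto\ \sum_{i:\ h(i)>n}\frac{s^i}{i!}\,a_it^n\ \in P[[s]] .
\]
As $h$ is unbounded, for every $n$ we can choose an index $i(n)$ with
$h(i(n))>n$. Specialize $a_{i(n)}t^n$ to $i(n)!\,\xi_n$, where the $\xi_n$ are
independent variables, and specialize the other variables of $P$ to zero. We get
$Q(s^{i(0)}\xi_0,s^{i(1)}\xi_1,\dots)=0$. Hence $Q=0$.

Finally, let $\varphi:L\to A^{(-)}$ be any associative envelope. Choose an even
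number $N\ge N_A(\varphi(a_0),\varphi(a_0))$, and write
\[
\prod_{1\le i<j\le3}(z_i-z_j)^N
=\sum c_{n_1n_2n_3}\,z_1^{n_1}z_2^{n_2}z_3^{n_3}.
\]
This polynomial is nonzero and symmetric. Since $\Bbbk$ has characteristic zero,
it follows that
\[
Q=\sum c_{n_1n_2n_3}\,(a_0t^{n_1})(a_0t^{n_2})(a_0t^{n_3})\ne0 .
\]
Choose $w\in M$ with $Qw\ne0$. The element $Qw$ is the constant term of
\[
\prod_{i<j}(\partial_{\lambda_i}-\partial_{\lambda_j})^N\;
[{a_0}_{\lambda_1}[{a_0}_{\lambda_2}[{a_0}_{\lambda_3}w]]] .
\]
By Lemma~\ref{lem-three}, we have $\varphi(Qw)=0$. Therefore $\varphi$ is not
injective, and $L$ is not special.
\end{proof}

\end{document}
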